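\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}{Construction}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\der}{\Longrightarrow}
\newcommand{\eqdef}{\triangleq}
\newcommand{\LCS}{\mathrm{LCS}}

\title{The Coding Capacity of Reverse-Complement and Palindromic Duplication Channels with Linearly Many Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No code family of positive rate corrects an unlimited number of reverse-complement or palindromic duplications of length $k\geq 2$. We find how many such duplications can be corrected at a given rate. For every fixed $k\geq 2$, the coding capacity for $\tau n$ duplications in strings of length $n$ is
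\[
\max\Bigl\{0,\,1-\frac{\log_{\lambda_k}\tau}{s}\Bigr\}+o(1),
\qquad
\lambda_k=\min_{1\leq c<k}\Bigl(\frac{2k-c}{k-c}\Bigr)^{1/c},
\]
uniformly in $\tau\geq1$ as the alphabet size $q$ grows. Here $s$ is $q$ or $q/2$, according to the channel. Thus, at any rate below $1$, the number of correctable duplications \emph{per letter} is exponential in $q$. We also show that, over every alphabet, linearly many duplications already force the capacity to be $0$.
\end{abstract}

\section{Introduction}

Data can be written in the DNA of living organisms~\cite{Shi17}, where it is exposed to the mutations that accompany replication. Some of these mutations are duplications, which insert a copy of a substring right after that substring. The copy is unchanged in a \emph{tandem duplication}, reversed in a \emph{palindromic duplication}, and both reversed and complemented in a \emph{reverse-complement duplication}. For instance, duplicating $\mathsf{GAC}$ in $\mathsf{TGACT}$ in these three ways gives
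\[
\mathsf{TGAC\underline{GAC}T},\qquad
\mathsf{TGAC\underline{CAG}T},\qquad
\mathsf{TGAC\underline{GTC}T}.
\]
Later duplications may copy letters that were inserted by earlier ones.

String-duplication systems originate in~\cite{FarSchBru16}. Codes of positive rate that correct any number of tandem duplications of a fixed length were found in~\cite{Jai17}, and codes for one palindromic or reverse-complement duplication in~\cite{LenWacYaa19,BenSch22}. Yohananov and Schwartz~\cite{YohSch} proved that, for either reversing type and every length $k\geq 2$, the coding capacity for an unlimited number of errors is $0$. They asked for the code size and the coding capacity when the number $t$ of errors is limited.

Subsequent work has mostly treated few errors. For codes of length $n$ and fixed $t$ and $k$, the optimal redundancy is at least $t\log_q n-O(1)$~\cite{Zab26} and at most $(2t-1+o(1))\log_q n$~\cite{EnGad26}. A version of the lower bound holds for all $t=o(n)$~\cite{Zab26}. Sun and Ge~\cite{SunGe26} correct any number of duplications, provided these are disjoint and of length at least $3\lceil\log_q n\rceil$. For fixed $k$, a trade-off between rate and errors arises only when $t=\tau n$. Codes for arbitrary insertions give a positive rate only if $\tau<1/k$. We are not aware of published codes of positive rate beyond that range, or of a published proof that the capacity vanishes at a finite $\tau$.

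In this paper we determine this trade-off over large alphabets. Define
\begin{equation}\label{eq:lambda}
\lambda_k\eqdef\min_{1\leq c\leq k-1}\Bigl(\frac{2k-c}{k-c}\Bigr)^{1/c},
\end{equation}
where $c$ is an integer, so that $\lambda_2=3$, $\lambda_3=2$, and $\lambda_4=5^{1/3}$. We prove that for every $k\geq2$ and all $\tau\geq1$, the coding capacity for $\tau n$ duplications is
\begin{equation}\label{eq:main}
R_q(\tau)=\max\Bigl\{0,\,1-\frac{\log_{\lambda_k}\tau}{s}\Bigr\}+O\Bigl(\frac{\log\log q}{\log q}\Bigr),
\end{equation}
with $s$ as in Table~\ref{tab:summary}. For example, the best codes of rate $R\in(0,1)$ correct $3^{(1-R+o(1))q}\,n$ duplications of length $2$. The formula also covers the \emph{mixed} channel, which allows all three types of duplication and all lengths up to $k$. For every $q$, small or large, we show that the capacity is exactly $0$ once $\tau$ exceeds a constant multiple of $s\lambda_k^s$. This strengthens the zero-capacity theorem of~\cite{YohSch} from unlimited errors to linearly many.

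\begin{table}[t]
\centering
\caption{The results for $k\geq 2$ and $q\to\infty$ (Theorem~\ref{th:main} and Corollary~\ref{cor:threshold}). The last column is the number of duplications per letter at which the capacity reaches $0$.}
\label{tab:summary}
\medskip
\begin{tabular}{lccc}
\toprule
Type & Duplication length & $s$ & Zero-rate threshold\\
\midrule
Palindromic & $k$ & $q$ & $\lambda_k^{q-o(q)}$\\[2pt]
Reverse complement & $k$ even & $q$ & $\lambda_k^{q-o(q)}$\\[2pt]
Reverse complement & $k$ odd & $q/2$ & $\lambda_k^{q/2-o(q)}$\\[2pt]
Mixed & $\leq k$ & $q/2$ & $\lambda_k^{q/2-o(q)}$\\
\bottomrule
\end{tabular}
\end{table}

The reason for~\eqref{eq:main} is the following. Reversed copies let the channel carry letters along a string. Doing so lengthens the string, and every letter carried later must cross the added material. We show that carrying $m$ different letters multiplies the length by about $\lambda_k^m$, and that no strategy does better. The channel can therefore carry about $\log_{\lambda_k}\tau$ letters. It can erase the information held by those letters, and a good code loses essentially nothing more.

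Section~\ref{sec:pre} fixes notation. Section~\ref{sec:cost} bounds the cost of carrying letters, and Section~\ref{sec:codes} uses that bound to construct codes. The matching converse is in Section~\ref{sec:upper}, and the two are combined in Section~\ref{sec:cap}. Section~\ref{sec:conc} lists open questions.

\section{Preliminaries}
\label{sec:pre}

Strings are over $\Z_q$, and their letters are indexed from $0$. An \emph{$h$-factor} is a substring of $h$ consecutive letters. The reverse of $v$ is $v^R$, and $\LCS(x,x')$ is the length of a longest common subsequence of $x$ and $x'$. Whenever complements are used, $q$ is even and $a\mapsto\overline a$ is an involution of $\Z_q$ without fixed points.

An integer $k\geq2$ is fixed throughout, and we write $\lambda=\lambda_k$. Note that $\lambda>1$. \emph{All implied constants depend only on $k$.}

A tandem, palindromic, or reverse-complement duplication of length $h$ changes $uvw$, where $|v|=h$, into $uvvw$, $uvv^Rw$, or $uv\overline v^Rw$, respectively. The \emph{palindromic channel} and the \emph{reverse-complement channel} allow duplications of their own type and of length $k$. The \emph{mixed channel} allows all three types and all lengths $1\leq h\leq k$. We write $x\der^*y$, and call $y$ a \emph{descendant} of $x$, if a sequence of allowed duplications turns $x$ into $y$. The same sequence then turns $xz$ into $yz$, for every $z$.

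\begin{definition}
A code $C\subseteq\Z_q^n$ \emph{corrects $t$ duplications} if no string can be derived from two different codewords using at most $t$ duplications for each. Let $A_q(n;t)$ be the largest size of such a code, the channel being understood from the context. The \emph{coding capacity} and the \emph{zero-rate threshold} are
\[
R_q(\tau)\eqdef\limsup_{n\to\infty}\frac1n\log_qA_q(n;\lfloor\tau n\rfloor),
\qquad
\tau^*_q\eqdef\sup\{\tau\geq0: R_q(\tau)>0\}.
\]
\end{definition}

When all duplications have length $k$, replacing ``at most $t$'' by ``exactly $t$'' gives the same codes, since a common descendant can be duplicated further.

One case reduces to another by a result of Zabokritskiy.

\begin{lemma}[{\cite[Theorem 4.1 and Corollary 4.2]{Zab26}}]
\label{lem:even}
Let $k$ be even. The bijection that complements the letters in odd positions transforms reverse-complement duplications of length $k$ into palindromic duplications of length $k$, and conversely. Hence the two channels have the same $A_q(n;t)$.
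\end{lemma}

In the proofs we therefore consider the reverse-complement channel only for odd $k$. The \emph{class} of a letter $a$ is $\{a\}$ in the palindromic channel, and $\{a,\overline a\}$ in the other two. The number of classes is then the number $s$ of Table~\ref{tab:summary}. In each channel, a copy of a letter has the class of that letter.

\section{The Cost of Carrying Letters}
\label{sec:cost}

We begin with an example of the effect that we want to measure.

\begin{example}
In the palindromic channel with $k=2$, the letter $0$ can be carried to the end of $0123$ by
\[
0123\der 01\underline{10}23\der 01102\underline{20}3\der 01102203\underline{30}.
\]
The letter $1$ was followed by $2$ letters, and its last copy is now followed by $7$. Carrying it in the same way would again roughly triple the part of the string that it crosses.
\end{example}

Fix a derivation of $y$ from $x$ in $t$ steps. We call the positions of $y$ \emph{cells}. Duplications only insert letters, so each cell is born at some time in $\{0,\dots,t\}$ and is \emph{present} from then on. The cells present at time $\theta$ spell the string obtained after $\theta$ steps. Cells born at time $0$ are \emph{original}.

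Every other cell has a \emph{parent}, the cell from which it was copied. The parent lies to its left and has the same class. The \emph{$\theta$-ancestor} of a cell is the first cell present at time $\theta$ in the sequence formed by the cell, its parent, its grandparent, and so on. An \emph{interval} is a non-empty set of consecutive cells of the final string $y$.

\begin{definition}
An interval $I$ \emph{imports} a class if it contains a cell of that class whose $0$-ancestor lies to the left of $I$.
\end{definition}

We shall show that importing $m$ classes costs about $\lambda^m$ cells. The proof uses an exponential weight function, a device familiar from Conway's analysis of the solitaire army~\cite{BCG}.

A \emph{$\theta_0$-family} is the set of all cells that have a given cell, present at time $\theta_0$, as their $\theta_0$-ancestor. Distinct $\theta_0$-families are disjoint, and a cell born after time $\theta_0$ belongs to the family of its parent.

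\begin{definition}
A \emph{task} is a pair $(J,\cF)$, where $J$ is an interval and $\cF$ is a set of $\theta_0$-families, each containing a cell to the right of $J$. Let $\theta\geq\theta_0$. For a cell $p$, let $d_\theta(p)$ be the number of families in $\cF$ that have no cell present at time $\theta$ strictly to the right of $p$. A present cell of $J$ is \emph{inner} if at least $k$ present cells of $J$ lie to its right. The \emph{weight} of an inner cell $p$ is $\lambda^{d_\theta(p)}$, and the \emph{potential} $\Phi_\theta$ of the task is the total weight of its inner cells at time $\theta$.
\end{definition}

\begin{lemma}
\label{lem:potential}
Every task satisfies $\Phi_{\theta_0}\leq\Phi_{\theta_0+1}\leq\dots\leq\Phi_t\leq|J|$.
\end{lemma}

\begin{proof}
At time $t$ all cells are present, so $d_t(p)=0$ for every $p\in J$. This gives the last inequality.

Consider the step from $\theta$ to $\theta+1$. Let $v_1,\dots,v_h$ be the duplicated cells, and $v'_1,\dots,v'_h$ the new cells, both listed from left to right, with $h\leq k$. Inner cells remain inner. An inner cell other than the $v_j$ keeps its weight, because it lies either to the right of all the new cells or to the left of all their parents. We are thus done unless some $v_j$ is inner at time $\theta$.

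Let the inner ones be $v_{b+1},\dots,v_a$, where $0\leq b<a\leq h$. At time $\theta$, at least $k-(h-a)\geq1$ present cells of $J$ follow $v_h$. Hence all the new cells lie in $J$, and after the step the cells
\[
v_{b+1},\dots,v_h,\ v'_1,\dots,v'_a
\]
are inner.

At time $\theta$, let $d$ be the number of families of $\cF$ whose last present cell precedes $v_1$. Let $c\leq h$ be the number of those whose last present cell is one of the $v_j$. Then
\[
d_\theta(v_j)\leq d+\min\{j,c\},\qquad
d_{\theta+1}(v_j)\geq d,\qquad
d_{\theta+1}(v'_j)\geq d+\max\{0,j+c-h\}.
\]
The first bound holds since families are disjoint. For the other two, note that the $d$ families receive no new cells, and that only $h-j$ new cells follow $v'_j$. Consequently,
\begin{align*}
\lambda^{-d}(\Phi_{\theta+1}-\Phi_\theta)
&\geq (h-b)+\sum_{j=1}^a\lambda^{\max\{0,j+c-h\}}-\sum_{j=b+1}^a\lambda^{\min\{j,c\}}\\
&\geq h-\sum_{j=1}^a\bigl(\lambda^{\min\{j,c\}}-\lambda^{\max\{0,j+c-h\}}\bigr)\\
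&\geq h-\sum_{j=1}^h\bigl(\lambda^{\min\{j,c\}}-\lambda^{\max\{0,j+c-h\}}\bigr)\\
&=h-(h-c)(\lambda^c-1).
\end{align*}
The third inequality uses the non-negativity of each summand. The last expression equals $h$ if $c\in\{0,h\}$. Otherwise it is non-negative, since~\eqref{eq:lambda} gives
\[
\lambda^c-1\leq\frac{k}{k-c}\leq\frac{h}{h-c}.\qedhere
\]
\end{proof}

Several intervals might be supplied by the same duplications. The next theorem shows that such sharing saves at most a constant factor.

\begin{theorem}
\label{th:import}
If $y$ contains $N$ disjoint intervals, each importing at least $m$ classes, then
\[
|y|\geq\frac{N\lambda^{m-4k}}{8k+4}.
\]
\end{theorem}

\begin{proof}
Since $|y|\geq N$, we may assume that $m>4k$. Put $\Lambda\eqdef\lambda^{m-4k}$.

We first attach a task to each of the given intervals $I$. Let $\theta_I$ be the first time at which $I$ has at least $2k+1$ present cells. It exists because $|I|\geq m$. For each of $m$ imported classes, choose a cell of $I$ that witnesses the import, and take its $\theta_I$-ancestor. These $m$ ancestors are distinct, and none lies to the right of $I$. At most $3k$ of them lie in $I$: if $\theta_I=0$ then none does, and otherwise $I$ has at most $3k$ present cells at time $\theta_I$. So at least $m-3k\geq k+1$ of them lie to the left of $I$.

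Among the cells present at time $\theta_I$, let $p_I$ be the $(k+1)$-st one to the left of $I$. Let $J_I$ be the interval that starts at $p_I$ and ends just before $I$. At least $m-4k$ of the ancestors lie at or before $p_I$. Let $\cF_I$ consist of the $\theta_I$-families of exactly $m-4k$ of them. Each of these families meets $I$, and its only cell present at time $\theta_I$ is the ancestor itself. Thus $(J_I,\cF_I)$ is a task, and its potential at time $\theta_I$ is $\Lambda$.

We now examine the intervals in non-decreasing order of $\theta_I$. We maintain a list of tasks with pairwise disjoint intervals, initially empty. Each listed task has the form $(J,\cF_{I'})$, where $I'$ was examined earlier and $J\subseteq J_{I'}$. When $I$ is examined, we look at time $\theta_I$. Let $P$ consist of the last $2k+1$ present cells before $I$, or all of them if there are fewer.

\textbf{Case 1:} Some $p\in P$ is an inner cell of a listed task $(J,\cF_{I'})$, and has weight greater than $\Lambda/(4k+2)$. The interval $I'$ lies to the right of $p$ and has at least $2k+1$ present cells. It therefore cannot lie between $p$ and $I$, so it lies to the right of $I$. Hence $(I,\cF_{I'})$ is a task. The first present cell of $I$ is inner for this task. Its weight is at least that of $p$, since $d_\theta$ is non-decreasing from left to right. Lemma~\ref{lem:potential} gives $|I|>\Lambda/(4k+2)$. We leave the list unchanged.

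\textbf{Case 2:} There is no such $p$. We remove $J_I$ from the interval of every listed task, splitting the task in two if necessary and discarding empty parts. We then add $(J_I,\cF_I)$ to the list. A cell that stops contributing to an old task is one of the $k+1$ present cells of $J_I$, or one of the $k$ present cells just before $J_I$. All of these are in $P$, so the loss is at most $(2k+1)\Lambda/(4k+2)=\Lambda/2$. The total potential of the list thus grows by at least $\Lambda/2$.

If Case 1 occurs at least $N/2$ times, the claim follows by adding the lengths of those intervals. Otherwise Case 2 occurs at least $N/2$ times. By Lemma~\ref{lem:potential}, the total potential does not decrease between examinations, and at time $t$ it is at most $|y|$. Hence $|y|\geq N\Lambda/4$.
\end{proof}

\section{Codes Correcting Exponentially Many Duplications per Letter}
\label{sec:codes}

We use codewords in which classes recur only after a long gap. For two such strings to be confused, each must import the letters on which they disagree.

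\begin{definition}
A string is \emph{$Q$-distinct} if the letters of each of its factors of length at most $Q$ belong to distinct classes.
\end{definition}

\begin{lemma}
\label{lem:lcs}
Let $1\leq\ell<Q$ be integers, and let $n\geq2Q^2$. Suppose that $x,x'\in\Z_q^n$ are $Q$-distinct and $\LCS(x,x')\leq\ell n/Q$. Then every common descendant $y$ of $x$ and $x'$ satisfies
\[
|y|\geq\frac{\lambda^{Q-\ell-5k}}{(32k+16)Q^2}\cdot n.
\]
\end{lemma}

\begin{proof}
Since $|y|\geq n$, we may assume that $Q>\ell+k$. Fix derivations of $y$ from $x$ and from $x'$. A cell of $y$ may be $x$-original, $x'$-original, both, or neither. Call it \emph{shared} if it is both. The shared cells spell a common subsequence of $x$ and $x'$, so there are at most $\ell n/Q$ of them.

Scan $y$ from the left, and close an interval as soon as it contains $Q$ $x$-original cells or $Q$ $x'$-original cells. This closes at least $\lfloor n/Q\rfloor$ intervals. Call a closed interval \emph{good} if it has at most $\ell$ shared cells. The number of good intervals is at least
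\[
\frac nQ-1-\frac{\ell n}{Q(\ell+1)}\geq\frac{n}{Q^2}-1\geq\frac n{2Q^2}.
\]

Let $I$ be good, and let $U$ and $U'$ be the sets of classes that it imports in the two derivations. We claim that
\begin{equation}\label{eq:claim}
\max\{|U|,|U'|\}\geq Q-\ell-k.
\end{equation}

If a class occurs in $I$ but is not in $U$, then its first cell in $I$ is $x$-original. Otherwise the $0$-ancestor of that cell would be an earlier cell of the same class, and so would lie to the left of $I$. The same holds for $U'$ and $x'$. Hence a class that occurs in $I$ and is not in $U\cup U'$ has a shared cell in $I$. Since $x$ and $x'$ are $Q$-distinct, at least $Q$ classes occur in $I$. It follows that $|U\cup U'|\geq Q-\ell$.

Next, compare the $k$-th $x$-original cell of $I$ with its $k$-th $x'$-original cell. By symmetry, assume that the former, $p$, is not to the right of the latter. Take a class in $U$. Following parents from a witness, we find a cell of this class in $I$ whose parent, in the derivation from $x$, lies to the left of $I$. Every $x$-original cell between a parent and its child belongs to the factor whose duplication created the child, so there are at most $k-1$ such cells. The child therefore precedes $p$, and so does the first cell of the class in $I$. If the class is not in $U'$, that first cell is $x'$-original. At most $k$ such cells of $I$ precede $p$. Thus $|U\setminus U'|\leq k$, which proves~\eqref{eq:claim}.

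In one of the two derivations, then, at least $n/(4Q^2)$ disjoint intervals import at least $Q-\ell-k$ classes each. Theorem~\ref{th:import} completes the proof.
\end{proof}

It remains to find many $Q$-distinct strings with short common subsequences. The greedy argument for deletion codes, which goes back to Levenshtein~\cite{Lev66}, suffices.

\begin{construction}
\label{con:code}
Let $1\leq\ell<Q\leq s$ be integers, and put $L\eqdef\lceil\ell n/Q\rceil$. Choose one letter from each class, and let $X$ be the set of $Q$-distinct strings of length $n$ over these $s$ letters. Let $C$ be an inclusion-maximal subset of $X$ in which no two strings have a common subsequence of length $L$.
\end{construction}

\begin{theorem}
\label{th:lower}
Suppose that
\begin{equation}\label{eq:budget}
1+k\tau<\frac{\lambda^{Q-\ell-5k}}{(32k+16)Q^2}.
\end{equation}
Then for $n\geq2Q^2$ the code of Construction~\ref{con:code} corrects $\lfloor\tau n\rfloor$ duplications. Moreover, with $\delta\eqdef\ell/Q$,
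\[
R_q(\tau)\geq\delta\log_q\frac{(s-Q+1)\delta^2}{e^2}.
\]
\end{theorem}

\begin{proof}
After at most $\tau n$ duplications, a codeword has length at most $(1+k\tau)n$. By Lemma~\ref{lem:lcs}, any common descendant of two codewords is longer.

Put $g\eqdef s-Q+1$. When a string of $X$ is written from left to right, each of the first $Q-1$ letters has between $g$ and $s$ possible values, and each later letter has exactly $g$. So $|X|\geq g^n$. To specify a string of $X$ that has a common subsequence of length $L$ with a given string, we choose the positions of the subsequence in both strings, and then the other letters. There are at most $\binom nL^2s^Qg^{n-L}$ choices. By maximality,
\[
|C|\geq s^{-Q}g^L\binom nL^{-2}\geq s^{-Q}\Bigl(\frac{gL^2}{e^2n^2}\Bigr)^{L}.
\]
Letting $n\to\infty$ gives the rate.
\end{proof}

\section{Common Descendants after Linearly Many Duplications}
\label{sec:upper}

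We now take the side of the channel. Fix a set $W$ of $w\geq1$ classes. We show that $O(w\lambda^w)$ duplications per letter suffice to carry these classes along the whole string, and to hide which of their letters was sent in each place.

Unless stated otherwise, duplications in this section have length $k$. They are reverse-complement duplications in the reverse-complement channel, and palindromic in the other two channels. We write $\widetilde v$ for the string inserted when $v$ is duplicated, so that $\widetilde{\widetilde v}=v$. The \emph{depth} of a cell is its position in the current string, counted from the end, the last cell having depth $1$.

The first lemma is a quantitative form of the pushing step of~\cite[Lemma 2]{BenSch22}, which is also used in~\cite{YohSch}.

\begin{lemma}
\label{lem:push}
Suppose that a cell has depth $D$ and is preceded by at least $k$ cells. Let $b$ be any letter of its class. Then $O(D)$ duplications produce a string whose last cell is a new cell holding $b$.
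\end{lemma}

\begin{proof}
First duplicate the last $k$ letters, so that from now on the last cell is new. If our cell does not hold $b$, then it holds $\overline b$ and the channel allows reverse-complement duplications of length $k$. Applying one to the factor that ends at this cell creates a cell holding $b$.

Suppose that a cell is followed by $j$ letters, and let $0\leq a\leq\min\{j,k-1\}$. Duplicating the factor that ends $a$ letters after the cell creates a copy of it followed by $j+k-1-2a$ letters.

We can arrange for a cell holding $b$ to have even $j$. If $k$ is odd, duplicating the last $k$ letters changes the parity of $j$. If $k$ is even, the duplications are palindromic, and the choice $a=0$ changes the parity while keeping the letter.

Finally, if $j\geq2$, taking $a=1$ and then $a=k-1$ gives a copy of $b$ followed by $j-2$ letters. We repeat this until $j=0$.
\end{proof}

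Let $c$ attain the minimum in~\eqref{eq:lambda}, and put $\mu\eqdef k-c$. Then
\begin{equation}\label{eq:growth}
\lambda^c=1+\frac k\mu.
\end{equation}

\begin{definition}
Let $S\subseteq W$ and $r=|S|$. An \emph{$S$-marking} of a string of length at least $k$ selects one cell of each class in $S$, none among the first $k$ cells. If the marked cells have depths $D_1<\dots<D_r$, the \emph{spread} of the marking is
\[
\max_{1\leq i\leq r}\frac{D_i+\mu}{\lambda^i},
\]
or $0$ if $S$ is empty. A string is \emph{$S$-ready} if it has an $S$-marking of spread at most $2k$.
\end{definition}

We keep a string ready by repeating the following \emph{round}.
\begin{enumerate}
\item Write the string as $uz$. If $r>c$, the suffix $z$ starts at the marked cell of depth $D_{r-c}$, and otherwise $z$ is empty. Thus $u$ contains the $\min\{c,r\}$ deepest marked cells.
\item Apply Lemma~\ref{lem:push} to $u$ and one of these cells. Set aside the resulting last letter, and repeat on the remaining prefix for each of the other cells. This derives $u'Pz$, where $P$ has one letter from each of their classes.
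\item While at least $\mu$ letters follow the latest copy of $P$, duplicate the $k$-factor formed by that copy and the next $\mu$ letters. The inserted factor ends in a new copy of $P$, up to reversal and complement.
\item Move the marks of these classes to the final copy of $P$.
\end{enumerate}

\begin{lemma}
\label{lem:round}
Start with an $S$-marking of spread at most $K$, where $K\geq2k$, and perform $w$ rounds. Then the spread is at most $K$ after every round, the final string is $S$-ready, and $O(Kw\lambda^w)$ duplications are used. Moreover, the mark of each class has depth less than $k$ at the start or after one of the rounds.
\end{lemma}

\begin{proof}
Consider one round, and let $D'_1<\dots<D'_r$ be the new depths. The final copy of $P$ is followed by fewer than $\mu$ letters, so the moved marks have depth less than $k$. Hence
\[
\frac{D'_i+\mu}{\lambda^i}\leq2k\qquad\text{for } i\leq\min\{c,r\}.
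\]

Step 2 does not change depths in $z$. Step 3 inserts $k$ letters after every $\mu$-th letter of $z$. By~\eqref{eq:growth}, a cell of $z$ of depth $D$ therefore ends at depth at most $D+k(D/\mu+1)=\lambda^cD+k$. For $i\leq r-c$, counting the $c$ moved marks together with the $i$ shallowest unmoved ones gives $D'_{i+c}\leq\lambda^cD_i+k$. Since $k+\mu=\lambda^c\mu$, this says that
\[
\frac{D'_{i+c}+\mu}{\lambda^{i+c}}\leq\frac{D_i+\mu}{\lambda^i}.
\]
So a round shifts the bounds on these ratios by $c$ places, and fills the vacated places with $2k$. The spread stays at most $K$, and after $w$ rounds it is at most $2k$.

Step 2 uses Lemma~\ref{lem:push} fewer than $k$ times, and each use multiplies the largest marked depth by at most a constant. Step 3 uses at most $|z|\leq D_r$ duplications. A round thus costs $O(D_r)=O(K\lambda^w)$.

Finally, in each round a mark of depth at least $k$ is either moved, or overtaken by all $c$ moved marks. In the second case its rank in the order of depths grows by $c$, which cannot happen $w$ times in a row.
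\end{proof}

Call a derivation \emph{short} if it has $O(w\lambda^w)$ steps. By Lemma~\ref{lem:round}, a string with an $S$-marking of spread $O(1)$ has a short derivation to an $S$-ready string. This applies, in particular, after $O(1)$ letters are inserted into or appended to an $S$-ready string.

\begin{lemma}
\label{lem:erase}
Let $y$ be $S$-ready. Let the letters $a$ and $b$, and all letters of $A\in\Z_q^k$, have classes in $S$. Each of the following holds for some $S$-ready string $y'$, with short derivations:
\begin{enumerate}
\item $y\der^*y'b$.
\item $y\der^*y'$ and $yA\der^*y'$.
\item $ya\der^*y'$ and $yb\der^*y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, perform rounds until the mark of the class of $b$ has depth less than $k$. By Lemma~\ref{lem:push}, $O(1)$ more duplications give a string $ub$ whose last cell is new. All marks lie in $u$, where their spread is $O(1)$. We finish by applying Lemma~\ref{lem:round} to $u$.

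For the second part, $k$ uses of the first give $y\der^*uA$ with $u$ being $S$-ready. We now use the synchronization step of~\cite[Lemma 11]{YohSch}:
\[
y\der^*uA\der uA\widetilde A\der uA\widetilde AA,
\qquad
yA\der^*uAA\der uA\widetilde AA.
\]
The common descendant is $u$ followed by $3k$ letters, so Lemma~\ref{lem:round} applies to it.

For the third part, $k-1$ uses of the first give $y\der^*ua^{k-1}$ with $u$ being $S$-ready. Put $A\eqdef a^k$ and $B\eqdef a^{k-1}b$. By the second part, $u$ and $uA$ have an $S$-ready common descendant $u'$. Likewise, $u'$ and $u'B$ have an $S$-ready common descendant $y'$. Then
\[
ya\der^*uA\der^*u'\der^*y',
\qquad
yb\der^*uB\der^*u'B\der^*y'.
\]
Each derivation above consists of $O(1)$ short ones.
\end{proof}

\begin{definition}
Position $i$ of $x\in\Z_q^n$ is \emph{free} if the class of $x_i$ is in $W$ and also occurs at some position $j$ with $k\leq j<i$. The \emph{$W$-mask} of $x$ is obtained by writing $\star$ in every free position.
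\end{definition}

\begin{example}
In the palindromic channel with $k=2$ and $W=\{\{0\},\{1\}\}$, the strings $23021300$ and $23021311$ both have the $W$-mask $230213{\star}{\star}$.
\end{example}

\begin{theorem}
\label{th:mask}
There is a constant $\gamma\geq1$, depending only on $k$, such that any two strings of length $n\geq k$ with the same $W$-mask have a common descendant, derived from each by at most $\gamma w\lambda^wn$ duplications.
\end{theorem}

\begin{proof}
Let $x$ and $x'$ be the strings. For $k\leq i\leq n$, let $S_i$ be the set of classes in $W$ that occur in positions $k,\dots,i-1$. First occurrences in this range are not free, so $S_i$ is the same for both strings. We show by induction that their prefixes of length $i$ have an $S_i$-ready common descendant $y$. For $i=k$ the prefixes are equal and $S_k$ is empty.

If position $i$ is free, then the classes of $x_i$ and $x'_i$ are in $S_i=S_{i+1}$. We apply the third part of Lemma~\ref{lem:erase} to $yx_i$ and $yx'_i$.

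If position $i$ is not free, then $x_i=x'_i$. We append this letter to $y$, and mark it if its class is in $W\setminus S_i$. This gives an $S_{i+1}$-marking of spread $O(1)$, and we apply Lemma~\ref{lem:round}.

Each step adds a short derivation on each side, and there are fewer than $n$ steps.
\end{proof}

\begin{corollary}
\label{cor:upper}
For every alphabet size, if $1\leq w\leq s$ and $\tau\geq\gamma w\lambda^w$, then
\[
R_q(\tau)\leq1-\frac ws+\log_q2.
\]
If $\tau\geq\gamma s\lambda^s$, then $A_q(n;\lfloor\tau n\rfloor)\leq q^k(qn+1)^s$, and hence $R_q(\tau)=0$.
\end{corollary}

\begin{proof}
Assign to each string a set $W$ of $w$ classes that are most frequent in it, together with its $W$-mask. By Theorem~\ref{th:mask}, distinct codewords receive distinct pairs. Each such mask has at least $wn/s-k-w$ stars, so there are at most $2^s2^nq^{n-wn/s+k+w}$ pairs. This gives the first claim.

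When $w=s$, a mask is determined by its first $k$ letters and, for each class, the position and letter of its first occurrence after them, if there is one. This gives the second claim.
\end{proof}

\section{The Coding Capacity}
\label{sec:cap}

The two bounds now meet.

\begin{theorem}
\label{th:main}
Let $k\geq2$, and consider any channel of Table~\ref{tab:summary}. As $q\to\infty$, uniformly for $\tau\geq1$,
\[
R_q(\tau)=\max\Bigl\{0,\,1-\frac{\log_{\lambda_k}\tau}{s}\Bigr\}+O\Bigl(\frac{\log\log q}{\log q}\Bigr).
\]
\end{theorem}

\begin{proof}
The reverse-complement channel with even $k$ is covered by Lemma~\ref{lem:even}. For the others, write $\tau=\lambda^{\beta s}$ with $\beta\geq0$.

For the upper bound, let $w\eqdef\lfloor\beta s-\log_\lambda(\gamma s)\rfloor$. If $w<1$, then $\beta=O((\log s)/s)$ and the bound $R_q(\tau)\leq1$ suffices. If $w\geq s$, then $R_q(\tau)=0$ by Corollary~\ref{cor:upper}. In the remaining case, that corollary gives
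\[
R_q(\tau)\leq1-\beta+O\Bigl(\frac{\log s}{s}\Bigr)+\log_q2.
\]

For the lower bound, take
\[
Q\eqdef s-\Bigl\lceil\frac{s}{\ln s}\Bigr\rceil,
\qquad
\ell\eqdef Q-\lceil\beta s+K\ln s\rceil,
\]
where the constant $K=K(k)$ is large enough for~\eqref{eq:budget} to hold. If $\ell<1$, then $\beta\geq1-O(1/\log s)$ and there is nothing to prove. Otherwise $\delta=\ell/Q$ satisfies $1>\delta\geq1-\beta-O(1/\log s)$. Since $s\geq q/2$ and $\delta\ln(e/\delta)\leq1$, Theorem~\ref{th:lower} gives
\[
R_q(\tau)\geq\delta\log_q\frac{s}{\ln s}-\frac2{\ln q}
\geq1-\beta-O\Bigl(\frac{\log\log q}{\log q}\Bigr).\qedhere
\]
\end{proof}

Other parameters locate the point at which the capacity vanishes more precisely.

\begin{corollary}
\label{cor:threshold}
Let $k\geq2$, and consider any channel of Table~\ref{tab:summary}. Then $\tau^*_q\leq\gamma s\lambda_k^s$ for every $q$, and as $q\to\infty$,
\[
\log_{\lambda_k}\tau^*_q=s+O(s^{2/3}).
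\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:even}, we may again omit the reverse-complement channel with even $k$. The upper bound is in Corollary~\ref{cor:upper}. For the lower bound, let $s$ be large, and take $Q=s-\lceil s^{2/3}\rceil$ and $\ell=\lceil3s^{2/3}\rceil$. Then $(s-Q+1)\delta^2\geq9>e^2$, so the rate in Theorem~\ref{th:lower} is positive. Condition~\eqref{eq:budget} holds for some $\tau$ with $\log_\lambda\tau\geq s-4s^{2/3}-O(\log s)$.
\end{proof}

\section{Conclusion}
\label{sec:conc}

We found the large-alphabet coding capacity of the reverse-complement, palindromic, and mixed duplication channels, for every duplication length $k\geq2$. It falls linearly in the logarithm of the number of errors per letter, and reaches $0$ at $\lambda_k^{s+o(s)}$ errors per letter. Over every alphabet it reaches $0$ at a finite number of errors per letter.

Several questions are left open. The error term in Theorem~\ref{th:main} is not informative for the four-letter DNA alphabet, where we prove that the zero-rate threshold is finite but do not find its value. We do not know the true order of the second term in Corollary~\ref{cor:threshold}. Construction~\ref{con:code} is greedy, and it would be useful to reach the same rates with efficient encoding and decoding. Finally, our methods do not address the gap between the redundancy bounds of~\cite{Zab26} and~\cite{EnGad26} for a fixed number of duplications.

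\end{document}
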